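\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\T}{\mathcal T}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\dad}{\mathrm{dad}}
\newcommand{\asdim}{\mathrm{asdim}}
\newcommand{\Cl}{\mathrm{Cl}}

\title[One-dimensional orbits and infinite dynamic asymptotic dimension]{An amenable groupoid with one-dimensional orbits and infinite dynamic asymptotic dimension}
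\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a minimal, principal, amenable ample groupoid whose orbits have asymptotic dimension one and whose dynamic asymptotic dimension is infinite. Thus the two known necessary conditions for finiteness of this dimension are not sufficient. The groupoid has non-zero mod $2$ homology in every degree, and it is the quotient of a groupoid of dynamic asymptotic dimension one by a free action of a compact group.

We also obtain a sequence of bounded degree graphs with property A that has asymptotic dimension one locally, but infinite asymptotic dimension globally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Guentner, Willett and Yu \cite{GWY} introduced dynamic asymptotic dimension as a counterpart of Gromov's asymptotic dimension for \'etale groupoids, and used it to bound the nuclear dimension of groupoid $C^*$-algebras. B\"onicke, Dell'Aiera, Gabe and Willett \cite{BDGW} then showed that the homology of a principal ample groupoid vanishes above this dimension, and deduced Matui's HK conjecture in low dimensions. To apply such results one has to know when the dimension is finite.

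For a principal ample groupoid $G$ with compact base space, there are two standard necessary conditions. The groupoid must be amenable, and its orbits must have uniformly finite asymptotic dimension, which we write as $\asdim(G)<\infty$. Moreover, $\dad(G)$ is either infinite or equal to $\asdim(G)$. This dichotomy is due to Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} for group actions, and to B\"onicke \cite{Bo} for groupoids. So the problem of computing $\dad(G)$ from the geometry of the orbits comes down to the following.

\begin{question*}
Does every amenable principal ample groupoid with $\asdim(G)<\infty$ have finite dynamic asymptotic dimension?
\end{question*}

The earlier results that we know of are all positive. The answer is yes for free actions of polycyclic groups, the lamplighter group and many other solvable groups \cite{CJMST}, and for orbits of polynomial growth; see \cite{BY,AB}. Other regularity properties, such as comparison and almost finiteness, have recently been derived from amenability alone \cite{GL,ET}. Our main result is that the answer is nevertheless no, already in dimension one.

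\begin{thmx}\label{A}
There is a second countable, Hausdorff, minimal, principal, amenable ample groupoid $G$, with base space the Cantor set, such that
\[
\asdim(G)=1\qquad\text{and}\qquad \dad(G)=\infty .
\]
\end{thmx}

The obstruction is homological, and it consists of torsion, which the averaging provided by amenability cannot remove. In particular, the vanishing theorem of \cite{BDGW} has no analogue for amenable groupoids of finite asymptotic dimension.

\begin{thmx}\label{B}
The groupoid $G$ satisfies $H_m(G;\Z/2)\neq 0$ for every $m\geq0$. For $m\geq2$ the group $H_m(G)$ is a $2$-primary torsion group, and it is non-zero for infinitely many $m$.
\end{thmx}

Amenability and the bound on $\asdim(G)$ both come from a compact group extension.

\begin{thmx}\label{C}
There is a minimal principal ample groupoid $\tG$ with $\dad(\tG)=1$, and a continuous free action of the compact group $(\Z/2)^{\N}$ on $\tG$ by automorphisms, whose quotient is $G$. The quotient map takes each orbit of $\tG$ bijectively onto an orbit of $G$, preserving its coarse structure.
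\end{thmx}

This is a large-scale relative of the actions of Cantor groups on compacta that raise covering dimension. These go back to Kolmogorov \cite{Ko}, and Dranishnikov and West \cite{DW} made the orbit space infinite-dimensional; see also \cite{Le}. Our construction does not use theirs.

The finite approximations to $G$ give a purely geometric statement.

\begin{thmx}\label{D}
There are finite connected graphs $M_n$ of uniformly bounded degree, and finite regular coverings $\tM_n\to M_n$ that are isometric on balls of radius $2^{n-2}$, such that:
\begin{enumerate}[(i)]
\item the graphs $\tM_n$ have asymptotic dimension at most one, uniformly in $n$;
\item the coarse disjoint union of the $M_n$ has property A and infinite asymptotic dimension.
\end{enumerate}
\end{thmx}

Graphs of large girth and minimum degree at least three are also locally one-dimensional and globally infinite-dimensional, but there the reason is the failure of property A \cite{Wi}.

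We stress that $G$ is not obtained as the transformation groupoid of a free group action. For free actions the question above is not settled here; see Remark \ref{groups}.

The first step of the construction has a simple picture. A one-sided Heegaard surface in a $3$-manifold \cite{Ru} carries a non-zero mod $2$ homology class. Its double cover, however, bounds a handlebody and so compresses onto a graph. We repeat this in dimensions $3,6,13,\dots$ at larger and larger scales, using subspaces that play the role of the central submanifolds of multisections \cite{RT}. They are dual to the top Stiefel--Whitney class of the reduced regular representation of $(\Z/2)^j$, a class familiar from the topological Tverberg theorem \cite{Vo}. Each step is encoded by a finite substitution rule. The passage from such rules to a groupoid is modelled on the theory of substitution tilings \cite{AP}.

\subsection*{Outline of the paper}
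Section \ref{prelim} fixes conventions and introduces the labelled graphs we work with. Section \ref{subst} constructs the substitution rules and contains the main geometric argument. In Section \ref{gpd} we build $\tG$ and $G$ and prove Theorems \ref{A}, \ref{B} and \ref{C}. Theorem \ref{D} is proved in Section \ref{appl}.

\section{Dimension, homology and labelled graphs}\label{prelim}

\subsection{Principal ample groupoids}
All our groupoids are second countable, Hausdorff, principal and ample, with compact base space. We regard their elements as pairs of points of the base space. For a subset $E$ of a groupoid $G$, an \emph{$E$-chain} is a finite sequence of points whose consecutive pairs lie in $E$.

\begin{definition}
We write $\asdim(G)\leq d$ if for every compact $E\subseteq G$ there is a compact $E'\subseteq G$ with the following property. Every orbit can be partitioned into $d+1$ sets so that the endpoints of any $E$-chain inside one of the sets form a pair in $E'$. We write $\dad(G)\leq d$ if, in addition, these partitions can be induced by one partition of $G^0$ into $d+1$ clopen sets.
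\end{definition}

The second condition is equivalent to \cite[Definition 5.1]{GWY}, since open covers of $G^0$ can be shrunk to clopen partitions. Clearly $\asdim(G)\leq\dad(G)$, and $\asdim(G)=0$ implies $\dad(G)=0$.

Let $G^{(m)}$ be the space of $(m+1)$-tuples of points in a common orbit. For a discrete abelian group $B$, the homology $H_*(G;B)$ is computed by the complex $C_c(G^{(*)},B)$, whose boundary is the alternating sum of the push-forwards along the maps that delete one entry \cite{Ma}. We write $H_*(G)$ when $B=\Z$. The integral chain groups are torsion-free, so the universal coefficient theorem applies.

Recall from \cite{ADR} that $G$ is amenable if there are non-negative $f_j\in C_c(G)$ such that
\begin{equation}\label{reiter}
\sum_y f_j(x,y)\to1\qquad\text{and}\qquad \sum_y|f_j(x,y)-f_j(x',y)|\to0 ,
\end{equation}
uniformly for $x\in G^0$ and for $(x,x')$ in compact subsets of $G$. We use two known results.

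\begin{theorem}\label{known}
Suppose $\dad(G)\leq d<\infty$. Then $G$ is amenable \cite[Section 8]{GWY}, and $H_m(G)=0$ for all $m>d$ \cite[Theorem A]{BDGW}.
\end{theorem}

\subsection{Invariant cycles}
Until Section \ref{gpd}, all chains and cochains have coefficients in $\F=\Z/2$. Let a finite group $\Lambda$ act freely on the realisation of a simplicial or semi-simplicial complex $L$. An invariant cycle $z$ in $L$ is the full preimage of a cycle in $L/\Lambda$. The classifying map sends that cycle to a class
\[
[z]\in H_*(\Lambda;\F).
\]
This class has the following standard properties.
\begin{enumerate}[(E1)]
\item It is unchanged by subdivision and by pushing forward along equivariant maps of such complexes. It is zero if $z$ is the boundary of an invariant chain.
\item Let $\varepsilon$ be an invariant cocycle whose class on $L/\Lambda$ is pulled back from $e\in H^*(\Lambda;\F)$. Then $[\varepsilon\cap z]=e\cap[z]$. Cap products are formed using an invariant local ordering of the vertices.
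\item If $z$ has positive degree and $L$ is a disjoint union of subcomplexes that are permuted freely, then $[z]=0$.
\end{enumerate}

For $i\geq0$ put
\[
K_i=(\Z/2)^{i+1},\qquad Q_0=\Z/2,\qquad Q_{i+1}=Q_i\times K_i,\qquad d_i=2^{i+1}-i .
\]
Let $Q=\varprojlim Q_i=Q_0\times\prod_iK_i\cong(\Z/2)^{\N}$. Note that
\begin{equation}\label{dims}
d_{i+1}=d_i+|K_i|-1<2|K_i| .
\end{equation}
The ring $H^*(Q_n;\F)$ is the polynomial algebra on $\mathrm{Hom}(Q_n,\F)$. We view classes of $Q_i$ and of $K_i$ as classes of $Q_n$, for larger $n$, through the projections. Let $\omega$ be the non-zero character of $Q_0$, and let $e_i$ be the product of the $|K_i|-1$ non-zero characters of $K_i$. Then
\[
\alpha_i:=\omega^2e_0e_1\cdots e_{i-1}\in H^{d_i}(Q_i;\F)
\]
is non-zero.

For each $n$, choose a finite simplicial complex with a map to $BQ_n$ and a $d_n$-cycle on which $\alpha_n$ takes the value $1$. Let $S_n$ be the $1$-skeleton of the induced $Q_n$-cover. Fix a finite, totally ordered set $A_n$ of \emph{colours}, with at least $13^{2d_n+1}$ elements and at least as many elements as the chosen complex has vertices.

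\subsection{Labelled graphs}
Graphs are finite and simple. We write $N[w]$ for the set consisting of a vertex $w$ and its neighbours, and $\Cl(W)$ for the clique complex of a graph $W$.

\begin{definition}
An \emph{$i$-graph} is a graph $W$ together with:
\begin{enumerate}[(i)]
\item a labelling $\lambda\colon V(W)\to Q_i\times A_i$ whose second component, the \emph{colour}, is injective on every set $N[w]$;
\item a $d_i$-cycle $z$ in $\Cl(W)$.
\end{enumerate}
For $q\in Q_i$, we write $q\cdot W$ for the same graph and cycle with all labels translated by $q$. For $n\geq i$, we call $W$ \emph{$Q_n$-symmetric} if it carries a free action of $Q_n$ by graph automorphisms for which $\lambda$ is equivariant and $z$ is invariant.
\end{definition}

The vertices of a clique have distinct colours. So if $W$ is $Q_n$-symmetric, then $Q_n$ acts freely on the realisation of $\Cl(W)$, and $[z]\in H_{d_i}(Q_n;\F)$ is defined.

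We give each orbit of vertices of $S_n$ its own colour, choose the first components of the labels equivariantly, and take the preimage of the chosen cycle. This makes $S_n$ a $Q_n$-symmetric $n$-graph with
\begin{equation}\label{seed}
\langle\alpha_n,[z]\rangle=1 .
\end{equation}

The \emph{type} of a vertex $w$ is the isomorphism class of the rooted subgraph induced on the ball of radius three about $w$, together with its labels and the simplices of $z$ that it contains. Degrees in an $i$-graph are less than $|A_i|$. Hence the set $\T_i$ of all types occurring in $i$-graphs is finite. The group $Q_i$ acts on $\T_i$ by translating labels.

\section{A substitution that lowers dimension}\label{subst}

The purpose of this section is to prove the following proposition. Property (S2) says that the new graph is one-dimensional at the scale of its edges. Property (S5) says that it still carries an equivariant homology class.

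\begin{proposition}\label{main}
For each $i$ there are a finite $Q_{i+1}$-set $P_i$, a function $b\colon P_i\to\{0,1\}$, and a rule that assigns to each $(i+1)$-graph $W$ an $i$-graph $\Sigma_iW$ with vertex set contained in $V(W)\times P_i$. Calling $w$ the \emph{parent} and $p$ the \emph{address} of a vertex $(w,p)$, the following hold.
\begin{enumerate}[(S1)]
\item Vertices at distance at most two have equal or adjacent parents.
\item If $b$ is constant on the addresses in a connected subgraph of $\Sigma_iW$, then all parents of its vertices lie in a single set $N[u]$.
\item The label of $(w,p)$ depends only on $p$. The type of $w$ and the address $p$ determine whether $(w,p)$ is a vertex. If it is, they determine the ball of radius four about it, including the labels, the simplices of the cycle, the addresses, and the positions of the parents relative to $w$.
\item For every $w$, each type in $\T_i$ is realised by a vertex with parent $w$. There is an equivariant map $s\colon Q_{i+1}\times A_{i+1}\to P_i$ such that $(w,s(\lambda(w)))$ is always a vertex.
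\item For $q\in Q_{i+1}$, the map $(w,p)\mapsto(w,qp)$ is an isomorphism $q\cdot\Sigma_iW\to\Sigma_i(q\cdot W)$. If $n>i$ and $W$ is $Q_n$-symmetric, then so is $\Sigma_iW$ for the diagonal action, and its cycle $z'$ satisfies $[z']=e_i\cap[z]$.
\end{enumerate}
\end{proposition}

We fix $i$ for the rest of the section and abbreviate $d=d_i$, $D=d_{i+1}$ and $K=K_i$. The words ``invariant'' and ``equivariant'' refer to $Q_{i+1}$ unless another group is named. The function $b$ will not be invariant.

\subsection{Avoiding triple points}
Let $J$ be the simplicial complex on the vertex set $Q_{i+1}\times A_{i+1}$ whose simplices are the sets of at most $D+1$ vertices with distinct colours. We identify $J$ with its realisation, write $x_v$ for the barycentric coordinates of a point $x$, and put $\|x-y\|=\max_v|x_v-y_v|$. The \emph{carrier} of $x$ is the simplex $\{v\mid x_v>0\}$.

Set $\delta=1/(2D+2)$. Every point has a coordinate that is at least $2\delta$. Consequently, distinct points of one $Q_{i+1}$-orbit are at distance at least $2\delta$.

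Choose real numbers $\theta(k,a)\in(0,\delta/2)$, indexed by $K\times A_{i+1}$, that are linearly independent over $\mathbb Q$. For a vertex $v=((q,k),a)$ with $q\in Q_i$ and $k\in K$, put $\theta_v=\theta(k,a)$. The \emph{score} of $v$ at $x$ is $x_v+\theta_v$. Let $g_1(x)\geq g_2(x)\geq g_3(x)$ be the three largest scores, counted with multiplicity. Since $g_1(x)>2\delta$,
\begin{equation}\label{score}
x_v+\theta_v\geq g_1(x)-\delta/2\quad\Longrightarrow\quad x_v>\delta .
\end{equation}
The set of \emph{triple points}
\[
C=\{x\in J\mid g_1(x)=g_3(x)\}
\]
is closed and $Q_i$-invariant.

\begin{lemma}\label{generic}
We have $\bigcap_{k\in K}kC=\varnothing$.
\end{lemma}

\begin{proof}
Suppose $kx\in C$ for all $k\in K$. By \eqref{score}, for each $k$ there are three distinct vertices $v,v',v''$ in the carrier of $x$ with
\[
x_v-x_{v'}=\theta_{kv'}-\theta_{kv},\qquad x_v-x_{v''}=\theta_{kv''}-\theta_{kv}.
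\]
The vertices of the carrier have distinct colours. So as $k$ varies, the $3|K|$ numbers $\theta$ that appear here have distinct indices, and the $2|K|$ right-hand sides are linearly independent over $\mathbb Q$. The left-hand sides are differences of at most $D+1$ real numbers, so they span a $\mathbb Q$-vector space of dimension at most $D$. This contradicts \eqref{dims}.
\end{proof}

\begin{lemma}\label{cap}
There are an invariant subdivision $T$ of $J$, an invariant cocycle $\varepsilon$ on $T$ representing $e_i$, and an invariant subcomplex $Z\subseteq T$ such that:
\begin{enumerate}[(i)]
\item $Z$ is disjoint from $C$ and has dimension at most $d$;
\item $\varepsilon\cap\sigma$ is a chain in $Z$ for every $D$-simplex $\sigma$ of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the quotient of the regular representation $\R^K$ by the constant functions. It is the sum of the non-trivial real characters of $K$. So the associated vector bundle over $J/Q_{i+1}$ has top Stiefel--Whitney class $e_i$. The equivariant map
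\[
f\colon J\to V,\qquad f(x)=\big(\min\{1,\mathrm{dist}(x,kC)\}\big)_{k\in K}
\]
defines a section of this bundle. At a point of $KC$ one entry is zero, and by Lemma \ref{generic} some other entry is not. Hence $f$ has no zero on $KC$.

Let $T$ be an iterated barycentric subdivision of $J$, and let $O$ be the subcomplex generated by the closed simplices that meet $KC$. Take $T$ so fine that $T/Q_{i+1}$ is a simplicial complex and $f$ has no zero on $O$. Then $e_i$ restricts to zero on $O/Q_{i+1}$. It is therefore represented by an invariant cocycle $\varepsilon$ that vanishes on $O$.

Let $Z$ consist of the simplices of dimension at most $d$ that miss $KC$. If a $D$-simplex $\sigma$ meets $KC$, then all its faces lie in $O$, and $\varepsilon\cap\sigma=0$. Otherwise $\varepsilon\cap\sigma$ is zero or a face of dimension $D-(|K|-1)=d$, which lies in $Z$.
\end{proof}

\subsection{A model graph}
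We now replace $Z$ by a graph. The degree of this graph must be bounded in terms of $d$ alone, so that the colours $A_i$ suffice however large $A_{i+1}$ is.

\begin{lemma}\label{model}
There is a graph $P'$ with an action of $Q_{i+1}$, in which each vertex $p$ is assigned, equivariantly, a simplex $\tau(p)$ of $J$, a vertex $o(p)$ of $J$ and a label $\lambda'(p)\in Q_i\times A_i$. Each $p$ is also assigned a number $b(p)\in\{0,1\}$ and a vertex $u(p)\in\tau(p)$. These data satisfy:
\begin{enumerate}[(P1)]
\item $o(p')\in\tau(p)$ for all $p'\in N[p]$;
\item the colour component of $\lambda'$ is injective on every $N[p]$;
\item if $p,p'$ are adjacent and $b(p)=b(p')$, then $u(p)=u(p')$.
\end{enumerate}
Moreover, there are an invariant subdivision $Z'$ of $Z$ and an equivariant simplicial map $\rho\colon Z'\to\Cl(P')$ such that $\tau(\rho(x))$ is contained in the carrier of $x$, for every vertex $x$ of $Z'$.
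\end{lemma}

\begin{proof}
We first define $\tau,o,b,u$ at all points $x\in Z$. Put $\tau(x)=\{v\mid x_v\geq\delta\}$. Let $o(x)$ be the vertex with the largest coordinate, with ties broken by the order on colours. Both are equivariant. If $\|x-y\|<\delta$, then $o(y)\in\tau(x)$, and $\tau(y)$ lies in the carrier of $x$.

As $Z$ is compact and misses $C$, there is $\eta\in(0,\delta/2)$ with $g_1-g_3\geq2\eta$ on $Z$. There are two cases.
\begin{itemize}
\item If $g_1(x)-g_2(x)\geq\eta$, put $b(x)=0$ and let $u(x)$ be the vertex with the highest score.
\item Otherwise $g_2(x)-g_3(x)>\eta$. Put $b(x)=1$. By \eqref{score}, the two vertices with the highest scores lie in $\tau(x)$. Let $u(x)$ be the one with the smaller colour.
\end{itemize}
In both cases $u(x)\in\tau(x)$. Moving $x$ by less than $\eta/2$ cannot close a gap of size $\eta$ between scores. Therefore $u(x)=u(y)$ whenever $\|x-y\|<\eta/2$ and $b(x)=b(y)$.

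The quotient $Z/Q_{i+1}$ is a compact polyhedron of dimension at most $d$, so we may embed it in $\R^{2d+1}$. Write $\bar x\in\R^{2d+1}$ for the image of $x\in Z$. By compactness there is $r>0$ such that $|\bar x-\bar y|<r$ implies that some translate of $y$ is at distance less than $\eta/8$ from $x$. Choose a maximal $r$-separated subset of the image of $Z$, and let $V(P')$ be its preimage in $Z$. Join distinct vertices $p,p'$ when
\[
\|p-p'\|<\eta/2\qquad\text{and}\qquad|\bar p-\bar p'|<3r .
\]
Then (P1) and (P3) hold.

By comparing volumes, an open ball of radius $6r$ contains at most $13^{2d+1}$ points of the separated set. We can thus colour that set greedily by $A_i$ so that distinct points at distance less than $6r$ have different colours. Let $\lambda'(p)$ consist of the $Q_i$-component of $o(p)$ and the colour of $\bar p$. Distinct vertices of $N[p]$ are at distance less than $2\delta$ in $J$, so they have distinct images in $\R^{2d+1}$. These images are less than $6r$ apart, which gives (P2).

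Finally, choose an invariant subdivision $Z'$ whose simplices have diameter less than $\eta/4$ in $J$ and less than $r$ in $\R^{2d+1}$. For each vertex $x$ of $Z'$, choose equivariantly a vertex $\rho(x)$ of $P'$ with $\|\rho(x)-x\|<\eta/8$ and $|\overline{\rho(x)}-\bar x|<r$. Adjacent vertices are sent to equal or adjacent vertices, so $\rho$ is simplicial. The claim about carriers follows from the first paragraph.
\end{proof}

To obtain minimality later on, we add further components to $P'$. As $\T_i$ is finite, there is an $i$-graph $Y$ in which every type occurs: take a disjoint union. Let $P''$ be the disjoint union of copies $\{v\}\times Y$, one for each vertex $v$ of $J$, with $Q_{i+1}$ acting on the first factor. For $p=(v,y)$ put
\[
\tau(p)=\{v\},\qquad o(p)=u(p)=v,\qquad b(p)=0 ,
\]
and let $\lambda'(p)$ be the label of $y$ translated by the $Q_i$-component of $v$. The graph $P'\sqcup P''$ still satisfies (P1)--(P3). We define $P_i$ to be its vertex set.

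\subsection{The substitution}

\begin{proof}[Proof of Proposition \ref{main}]
Let $W$ be an $(i+1)$-graph with labelling $\lambda$ and cycle $z$.

\emph{The graph.} A pair $(w,p)$ is a vertex of $\Sigma_iW$ if $\lambda(w)=o(p)$ and some clique of $W$ containing $w$ has $\tau(p)$ as its set of labels. This clique lies in $N[w]$, so it is unique, and we denote it by $\sigma(w,p)$. Two vertices $(w,p)$ and $(w',p')$ are adjacent if $p,p'$ are adjacent and $w'\in N[w]$. The label of $(w,p)$ is $\lambda'(p)$.

Suppose that $(w',p')$ is adjacent to $(w,p)$. By (P1), some vertex of $\sigma(w,p)$ has label $o(p')=\lambda(w')$. Both that vertex and $w'$ lie in $N[w]$, so they coincide. Thus
\begin{equation}\label{clique}
w'\in\sigma(w,p),\qquad\text{and $w'$ is determined by $p'$.}
\end{equation}
The first statement gives (S1). The second, together with (P2), shows that colours are injective on $N[(w,p)]$.

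For (S2), let $\hat u(w,p)$ be the vertex of $\sigma(w,p)$ with label $u(p)$. Suppose that $(w,p)$ and $(w',p')$ are adjacent and $b(p)=b(p')$. By \eqref{clique}, both $\sigma(w,p)$ and $\sigma(w',p')$ contain $w$. So $\hat u(w,p)$ and $\hat u(w',p')$ lie in $N[w]$. They have the same label by (P3), and hence are equal. Therefore $\hat u$ is constant on a subgraph as in (S2), and all its parents lie in $N[\hat u]$.

\emph{The cycle.} The labelling is a simplicial map from the $D$-skeleton of $\Cl(W)$ to $J$, and it is injective on each simplex. We use it to pull back $T$, $\varepsilon$ and $Z'$. Subdivide $z$ according to $T$, cap with $\varepsilon$, and subdivide according to $Z'$. By Lemma \ref{cap}, the result is a $d$-cycle $z_1$ in $\lambda^{-1}(Z')$.

Let $x$ be a vertex of $\lambda^{-1}(Z')$, and put $p=\rho(\lambda(x))$. By Lemma \ref{model}, $\tau(p)$ is the set of labels of a face of the carrier of $x$ in $\Cl(W)$. Let $w$ be the vertex of that face with label $o(p)$. Then $(w,p)$ is a vertex of $\Sigma_iW$. The assignment $x\mapsto(w,p)$ is a simplicial map $\lambda^{-1}(Z')\to\Cl(\Sigma_iW)$, because $\rho$ is simplicial and the vertices of a simplex of $\lambda^{-1}(Z')$ lie in one simplex of $\Cl(W)$. Let $z_2$ be the image of $z_1$.

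For each $w$, the vertices $(w,p)$ with $p\in P''$ form a copy of $Y$ with translated labels, and this copy is a union of components of $\Sigma_iW$. We define $z'$ to be $z_2$ plus the cycles of all these copies. This completes the definition of $\Sigma_iW$.

\emph{The remaining properties.} Each simplex of $z$ contributes to $z_2$ a chain that depends only on the labels of that simplex, and whose vertices have their parents in it. So the existence of a vertex $(w',p')$, and the edges and simplices of $z'$ at it, can be read off from the structure of $W$ near $w'$. More precisely, the vertex and the simplices depend only on $p'$ and the structure on $N[w']$, and an edge between two existing vertices depends only on their addresses and on the adjacency of their parents. By (S1), the ball of radius four about $(w,p)$ has all its parents within distance two of $w$. This proves (S3).

The set $\T_i$ is invariant under translation of labels, so each copy of $Y$ realises every type. Fixing a vertex $y_0$ of $Y$ and putting $s(v)=(v,y_0)$ gives (S4).

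The definition of $\Sigma_iW$ used only equivariant data, and in particular did not use $b$ or $u$. This gives the assertions of (S5) about symmetry. If $W$ is $Q_n$-symmetric, then $[z_2]=[z_1]=e_i\cap[z]$ by (E1) and (E2). The copies of $Y$ are permuted freely by $Q_n$ and $d\geq2$, so they contribute zero by (E3). Hence $[z']=e_i\cap[z]$.
\end{proof}

\section{The groupoids}\label{gpd}

In this section we iterate the substitutions and pass to a limit. This yields $\tG$, and $G$ is its quotient by $Q$.

\subsection{Finite towers}
For $0\leq i\leq n$, define $Q_n$-symmetric $i$-graphs $W_i^n$ by
\[
W^n_n=S_n,\qquad W_i^n=\Sigma_iW^n_{i+1}.
\]
Let $z^n_i$ be the cycle of $W_i^n$. By (S5) and \eqref{seed},
\begin{equation}\label{pairing}
\langle\alpha_i,[z_i^n]\rangle=\langle\alpha_ie_i\cdots e_{n-1},[z_n^n]\rangle=1 .
\end{equation}

Put $X_n=V(W_0^n)$. A point $x\in X_n$ has successive parents $x=x_0,x_1,\dots,x_n$, where $x_i\in V(W^n_i)$. Let $t_i(x)\in\T_i$ be the type of $x_i$, and for $i<n$ let $p_i(x)\in P_i$ be its address. Define a relation on $X_n$ by
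\[
E_i=\{(x,y)\mid y_i\in N[x_i]\}.
\]
It is reflexive and symmetric, and (S1) gives $E_i\circ E_i\subseteq E_{i+1}$.

By (S3), a type $t_{l+1}\in\T_{l+1}$ and an address $p_l\in P_l$ determine whether the corresponding vertex exists, and if so its type. A \emph{$k$-word} is a sequence $(t_0,p_0,t_1,\dots,p_{k-1},t_k)$ such that, for each $l<k$, this vertex exists and has type $t_l$. Each $x\in X_n$ has an associated $k$-word $\xi^k(x)$ for every $k\leq n$. By (S4), every $k$-word occurs in $X_n$ as soon as $n>k$, and every $k$-word extends to a $(k+1)$-word.

Let $n>i$ and $a=(a_0,\dots,a_i)\in P_0\times\dots\times P_i$. For $x\in X_n$, there is at most one $y$ with $(x,y)\in E_i$ and $p_l(y)=a_l$ for all $l\leq i$. Indeed, $a_i$ determines the colour of $y_i\in N[x_i]$, and then $y_l=(y_{l+1},a_l)$ for $l<i$. If $y$ exists, we denote it by $m_a(x)$. We call the partial map $m_a$ a \emph{move of level $i$}. The graphs of these moves partition $E_i$.

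\begin{lemma}\label{moves}
Let $m_a$ be a move of level $i$. Whether $m_a(x)$ is defined depends only on $\xi^{i+1}(x)$. For $i\leq k<n$, the word $\xi^k(m_a(x))$ depends only on $\xi^{k+1}(x)$. These rules are independent of $n$.
\end{lemma}

\begin{proof}
By (S3), the pair $(t_{l+1}(x),p_l(x))$ determines the ball of radius four about $x_l$. Hence it determines the address, the type and the position of the parent of each vertex in $N[x_l]$. For $l=i$ this decides whether there is a vertex $y_i\in N[x_i]$ with address $a_i$, and gives its type. That type and $a$ then decide whether $y_{i-1},\dots,y_0$ exist, and give their types. Since $y_l\in N[x_l]$ for all $l\geq i$, induction on $l$ gives the remaining types and addresses.
\end{proof}

\subsection{The one-dimensional groupoid}
Let $\tG^0$ be the space of infinite sequences $x=(t_0,p_0,t_1,\dots)$ whose truncations $\xi^k(x)$ are $k$-words. In the product topology it is a non-empty, compact, metrisable, totally disconnected space. We say that a sequence of points $x^n\in X_n$ \emph{approximates} $x$ if, for each $k$, we have $\xi^k(x^n)=\xi^k(x)$ for all large $n$. Every $x$ has such a sequence.

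By Lemma \ref{moves}, each move $m_a$ defines a continuous map from a clopen subset of $\tG^0$ to $\tG^0$. It is characterised by the property that $m_a(x^n)$ approximates $m_a(x)$ whenever $x^n$ approximates $x$. Let $\tG_i\subseteq\tG^0\times\tG^0$ be the disjoint union of the graphs of the moves of level $i$. Then $(x,y)\in\tG_i$ if and only if $x$ and $y$ have approximating sequences with $(x^n,y^n)\in E_i$ for large $n$. In that case $x^n$ can be prescribed arbitrarily. It follows that $\tG_i$ is reflexive and symmetric, and that $\tG_i\circ\tG_i\subseteq\tG_{i+1}$.

On the clopen set of points whose first $i+1$ addresses are $a'$, the move $m_a$ is a homeomorphism onto a clopen set, with inverse $m_{a'}$. A move of level $i$ also agrees locally with a move of level $i+1$, so $\tG_i$ is clopen in $\tG_{i+1}$. Therefore
\[
\tG=\bigcup_i\tG_i ,
\]
with the inductive limit topology, is a second countable, Hausdorff, principal ample groupoid. The sets $\tG_i$ are compact and open, and every compact subset lies in one of them.

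\begin{proposition}\label{cover}
The groupoid $\tG$ is minimal, its orbits are infinite, and $\dad(\tG)\leq1$.
\end{proposition}

\begin{proof}
Let $x\in\tG^0$, and let a $k$-word ending in $t_k$ be given. By (S4), some address $p_k$ produces the type $t_k$ from $t_{k+1}(x)$. Replace the part of $x$ before $t_{k+1}(x)$ by the given word followed by $p_k$. The resulting point $y$ satisfies $(x,y)\in\tG_{k+1}$. So every orbit meets every non-empty cylinder set. The number of $k$-words is at least $|\T_k|\geq|Q_k|$, so the orbits are infinite.

Given $i$, partition $\tG^0$ into two clopen sets according to the value of $b(p_i(x))$. Consider a $\tG_i$-chain inside one of them. It is obtained from its first point by a sequence of moves, so for large $n$ it is approximated by an $E_i$-chain in $X_n$ on which $b\circ p_i$ is constant. The images of this chain in $W_i^n$ span a connected subgraph. By (S2), its images in $W^n_{i+1}$ are at mutual distance at most two. By (S1), its endpoints are $E_{i+2}$-related. Hence the endpoints of the original chain form a pair in $\tG_{i+2}$.
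\end{proof}

\subsection{The quotient}
The group $Q$ acts on $\T_i$ through $Q_i$ and on $P_i$ through $Q_{i+1}$. By (S5) this gives a continuous action on $\tG^0$, the maps $\xi^k$ are equivariant, and $m_{qa}(qx)=qm_a(x)$. So $Q$ acts continuously on $\tG$ by automorphisms, preserving each $\tG_i$.

\begin{lemma}\label{outer}
If $(x,qx)\in\tG$, then $q$ is trivial.
\end{lemma}

\begin{proof}
For all large $j$ we have $(x,qx)\in\tG_j$. Choose approximating sequences $x^n$ and $y^n$ for $x$ and $qx$ with $(x^n,y^n)\in E_j$. For large $n$, the label of $y^n_j$ is the translate by $q$ of the label of $x^n_j$. In particular these vertices have the same colour. As $y^n_j\in N[x^n_j]$, they coincide. So $q$ is trivial in $Q_j$ for all large $j$.
\end{proof}

Put $G^0=\tG^0/Q$ and $G=\tG/Q$. By Lemma \ref{outer}, the action is free, and $G$ is an equivalence relation on $G^0$. Moreover, each orbit of $\tG$ maps bijectively onto an orbit of $G$, and under this bijection $\tG_i$ corresponds to $G_i:=\tG_i/Q$.

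\begin{proposition}\label{quot}
The groupoid $G$ is second countable, Hausdorff, principal, ample, minimal and amenable. Its base space is a Cantor set, and $\asdim(G)\leq1$.
\end{proposition}

\begin{proof}
Define $\nu\colon\tG^0\to Q=Q_0\times\prod_iK_i$ as follows. Its first entry is the $Q_0$-component of the label at the root of $t_0$, and its $K_i$-entry is the $K_i$-component of the label at the root of $t_{i+1}$. This map is continuous and equivariant. It identifies $G^0$ with $\nu^{-1}(0)$, and $G$ with the set of arrows of $\tG$ whose range lies in $\nu^{-1}(0)$. So $G$ is second countable, locally compact, Hausdorff and totally disconnected, and its range map is a local homeomorphism. The groupoid operations descend continuously from $\tG$. Thus $G$ is a principal ample groupoid, exhausted by the compact open sets $G_i$.

By Proposition \ref{cover}, $G$ is minimal with infinite orbits, so $G^0$ has no isolated points. The partitions in that proposition, transported along the bijections between orbits, show that $\asdim(G)\leq1$.

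By Theorem \ref{known}, $\tG$ is amenable. Average functions satisfying \eqref{reiter} over the Haar measure of $Q$. Since each $\tG_i$ is invariant, the averages are compactly supported and still satisfy \eqref{reiter}. They descend to $G$, which is therefore amenable.
\end{proof}

\subsection{Homology}
The quotient map is bijective on orbits, and $G^{(m)}=\tG^{(m)}/Q$. Pulling back functions thus identifies the complex $C_c(G^{(*)},B)$ with the subcomplex of $Q$-invariant chains in $C_c(\tG^{(*)},B)$.

\begin{proposition}\label{hom}
We have $H_m(G;\F)\neq0$ for every $m\geq0$.
\end{proposition}

\begin{proof}
We first explain how to evaluate a chain $c\in C_c(\tG^{(m)},\F)$ on the finite towers. For some $j$, it is supported on tuples
\[
(x,m_{a^1}(x),\dots,m_{a^m}(x))
\]
formed with moves of level $j$. For some $k>j$, its value on such a tuple depends only on $a^1,\dots,a^m$ and $\xi^k(x)$. For large $n$, the same formula defines a function $c^n$ on $X_n^{m+1}$, that is, a chain in the semi-simplicial complex of all tuples of points of $X_n$.

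For $n>k$, the same $k$-words occur in $X_n$ and in $\tG^0$. It follows from this and Lemma \ref{moves} that $c^n$ is independent of the choices for large $n$, and that $(\partial c)^n=\partial(c^n)$ for large $n$. Indeed, each of these statements involves only finitely many moves, applied to words of bounded length. For the same reason, $c$ is zero if and only if $c^n$ is zero for large $n$, and $c$ is $Q$-invariant if and only if $c^n$ is $Q_n$-invariant for large $n$.

Now fix $m$, and choose $i$ with $d_i\geq m$. As $\alpha_i$ is a product of characters of $Q_i$, we can write $\alpha_i=\beta\gamma$, where $\beta$ and $\gamma$ are such products and $\gamma$ has degree $m$. Order the vertices of each clique of $W_i^n$ by colour. A character $\chi$ of $Q_i$ is represented by the invariant cocycle that assigns to an edge the value of $\chi$ on the difference of the $Q_i$-components of the two labels. Cap $z_i^n$ with these cocycles for the factors of $\beta$. We obtain an invariant $m$-cycle $y^n$ in $\Cl(W_i^n)$, and by \eqref{pairing} and (E2),
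\[
\langle\gamma,[y^n]\rangle=1 .
\]
Whether a simplex belongs to $y^n$ is determined by the type of its first vertex and the colours of its vertices.

Iterating the maps $s$ of (S4) gives an equivariant section $V(W_i^n)\to X_n$ of the map $x\mapsto x_i$. Whether $x$ lies in its image is determined by $\xi^i(x)$. Push $y^n$ forward along this section to an invariant cycle $c^n$ on the tuples of $X_n$. It is supported on $E_i$-related tuples. By the previous paragraph and Lemma \ref{moves}, it is given by a formula of the kind above that does not depend on $n$. So it is the evaluation of a $Q$-invariant cycle $c\in C_c(\tG^{(m)},\F)$.

Suppose that $c$ is the boundary of a $Q$-invariant chain. Then for large $n$, $c^n$ is the boundary of a $Q_n$-invariant chain. Since $Q_n$ acts freely on $X_n$, (E1) gives $[y^n]=[c^n]=0$, a contradiction. Hence $c$ represents a non-zero element of $H_m(G;\F)$.
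\end{proof}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{C}]
By Proposition \ref{hom} and the universal coefficient theorem, $H_m(G)\neq0$ for infinitely many $m$. Theorem \ref{known} then forces $\dad(G)=\infty$. In particular $\asdim(G)\neq0$. Since
\[
\asdim(G)=\asdim(\tG)\leq\dad(\tG)\leq1 ,
\]
all three numbers equal one. Together with Propositions \ref{cover} and \ref{quot}, this proves Theorems \ref{A} and \ref{C}.

Every chain in $C_c(\tG^{(m)},\Z[\frac12])$ is fixed by an open subgroup of $Q$, whose index is a power of two. Averaging over $Q$ is therefore a chain retraction onto the invariant chains. So $H_m(G)\otimes\Z[\frac12]$ is a direct summand of $H_m(\tG)\otimes\Z[\frac12]$. For $m\geq2$ the latter is zero by Theorem \ref{known}. This completes the proof of Theorem \ref{B}.
\end{proof}\section{Graphs and group actions}\label{appl}

\subsection{Asymptotic dimension is not local}
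By an \emph{$r$-component} of a subset of a metric space, we mean a maximal subset in which any two points are joined by a chain with steps of length at most $r$. The last part of the following proof is the usual finite union argument, as in the dichotomy of \cite{CJMST,Bo}.

\begin{proof}[Proof of Theorem \ref{D}]
The quotient $\Cl(W_0^n)/Q_n$ is a simplicial complex with $1$-skeleton $W_0^n/Q_n$, because colours are invariant and injective on each $N[w]$. By \eqref{pairing}, it has a component $L_n$ on which $\omega^2\neq0$. Let $M_n$ be the $1$-skeleton of $L_n$, and let $\tM_n$ be a component of its preimage in $W_0^n$. These graphs have degree less than $|A_0|$, and $\tM_n\to M_n$ is a regular covering.

By (S1), vertices of $W_0^n$ at distance at most $2^i$ are $E_i$-related. If $(x,qx)\in E_n$, then $x_n$ and $qx_n$ are equal or adjacent and have the same colour, so $q$ is trivial. Hence non-trivial deck transformations move every vertex by more than $2^n$. It follows that the covering is isometric on balls of radius $2^{n-2}$, and that subsets of $M_n$ of diameter at most $2^{n-2}$ lift isometrically.

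Given $r\leq2^i$ and $n>i$, partition the vertices of $\tM_n$ according to $b\circ p_i$. By (S2), each $r$-component of either part has at most $|A_{i+1}|\,|P_0|\cdots|P_i|$ points. There are only finitely many graphs with $n\leq i$. So there is a function $F$ such that, for all $r$ and $n$, the vertices of $\tM_n$ can be split into two sets whose $r$-components have diameter at most $F(r)$. This proves (i).

In particular, the graphs $\tM_n$ have property A uniformly. Averaging the corresponding families of probability measures over the deck groups, and pushing them down, shows that the $M_n$ do as well. So their coarse disjoint union has property A.

Suppose that this union has asymptotic dimension $k<\infty$. Define
\[
r_0=1,\qquad h_0=F(1),\qquad r_{j+1}=h_j+2,\qquad h_{j+1}=F(r_{j+1})+2h_j+2 .
\]
Partition the vertices of each $M_n$ into sets $Y_0,\dots,Y_k$ whose $r_k$-components have diameter bounded independently of $n$. For large $n$, these components lift isometrically to $\tM_n$. Hence each $Y_j$ splits as $Y_j^0\sqcup Y_j^1$, where the $r_j$-components of both parts have diameter at most $F(r_j)$.

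Fix $c\in\{0,1\}$. We claim that the $1$-components of $U_j^c=Y_0^c\cup\dots\cup Y^c_j$ have diameter at most $h_j$. This is clear for $j=0$. If it holds for $j$, then consecutive visits to $Y^c_{j+1}$ of a path in $U^c_{j+1}$ are at distance at most $h_j+2=r_{j+1}$. So all these visits lie in one $r_{j+1}$-component, and the claim holds for $j+1$.

For large $n$, the components of $U_k^0$ and $U_k^1$ therefore lift isometrically. So $\omega$ vanishes on the two full subcomplexes of $L_n$ spanned by these sets. The open stars of these subcomplexes retract onto them by deformation, and together they cover $L_n$. Hence $\omega^2=0$ on $L_n$, which is a contradiction. This proves (ii).
\end{proof}

\subsection{Free actions of groups}

\begin{rem}\label{groups}
We do not know whether a free amenable action of a group $\Gamma$ of finite asymptotic dimension on the Cantor set $X$ can have infinite dynamic asymptotic dimension. Theorem \ref{A} shows that a proof of finiteness would have to use more than amenability and the coarse geometry of the orbits. On the other hand, $H_*(\Gamma\ltimes X)=H_*(\Gamma;C(X,\Z))$ vanishes above the cohomological dimension of $\Gamma$. So a transformation groupoid with the homology described in Theorem \ref{B} would require a group of finite asymptotic dimension and infinite cohomological dimension.
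\end{rem}

\end{document}
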